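\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Almost automorphy and flow extension of minimal sets for Lipschitz monotone skew-product semiflows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study linearly stable minimal sets of monotone skew-product semiflows that are only Lipschitz in the state variable. Suppose that the difference quotients are, in the limit, strongly positive along the minimal set and contract a measure of noncompactness near it. We prove that the set then admits a flow extension and is an almost 1-1 extension of a finite cover of the base, which may be any minimal flow. Over an almost periodic base it is therefore almost automorphic. This extends the theorem of Wang and Yao for $C^1$-systems with compact derivatives, and answers their question on flow extensions. The remaining compactness condition cannot be removed: without it, every compact metric minimal semiflow occurs as a linearly stable minimal set.
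\vskip 2mm

\textbf{Keywords}: Almost automorphy; Monotone skew-product semiflow; Lipschitz regularity; Flow extension; Measure of noncompactness.
\end{abstract}

\section{Introduction}

Almost automorphy is a weakening of almost periodicity that goes back to Bochner \cite{Bo55}. Its dynamical meaning was found by Veech \cite{V65}: the almost automorphic minimal flows are exactly the almost 1-1 extensions of almost periodic ones. The notion cannot be avoided in the study of almost periodic differential equations. Already a scalar linear equation may have an almost automorphic solution and no almost periodic one (Johnson \cite{J81}).

Monotone systems show how this comes about. In an autonomous strongly monotone system, typical precompact orbits approach the set of equilibria (Hirsch \cite{H88}). In a smooth periodically forced one, they approach linearly stable cycles (Pol\'a\v{c}ik and Tere\v{s}\v{c}\'ak \cite{PT92}, Tere\v{s}\v{c}\'ak \cite{T94}). More general forcing leads to a skew-product semiflow $\Pi(x,y,t)=(u(x,y,t),y\cdot t)$ on $X\times Y$. Shen and Yi \cite[Part II, Theorem 4.5]{SY98} proved that a linearly stable minimal set $K$ of such a strongly monotone semiflow is an almost 1-1 extension of an $N$-1 extension of $Y$. They assumed that $u$ is $C^{1,\alpha}$ in $x$ with compact derivative, that $Y$ is minimal and distal, and that $K$ admits a flow extension.

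The closest earlier work is that of Wang and Yao \cite{WY}, who lowered the regularity to $C^1$ and kept the other assumptions. They apply the exponential separation theorem \cite{PT93} to the mean values of $u_x$ along segments joining points of $K$. This requires a norm-continuous family of compact operators over a homeomorphism. They also recall that, by Novo, Obaya and Sanz \cite{NOS13}, the flow extension is automatic for $C^{1,\alpha}$-systems, and they ask whether the same holds for $C^1$-systems.

Our main result, Theorem \ref{main}, answers this question affirmatively and improves \cite[Theorem 3.1]{WY} in the following respects.
\begin{itemize}
\item Differentiability is replaced by a Lipschitz condition near $K$. Strong positivity and linear stability are expressed through difference quotients, and have their usual meaning when $u$ is $C^1$.
\item The flow extension is a conclusion, and $Y$ need not be distal.
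\item Compactness is replaced by strict contraction of a measure of noncompactness. For $C^1$-systems it suffices that $u_x(x,y,\tau)$ have essential norm less than one on $K$, for some $\tau>0$.
\item Strong positivity is needed only on $K$ and only at time $\tau$, and vectors on the boundary of the cone may be sent to zero. This alternative is modelled on the separations of type II used for delay equations (see \cite{NOS13,OS18}).
\end{itemize}
The theorem applies, for instance, to reaction-diffusion equations with Lipschitz nonlinearities. Examples show that the assumptions of positivity, compactness and stability cannot be relaxed in the obvious ways.

Exponential separation has been studied for noncompact linear systems (see \cite{LW17,FW19}), but a Lipschitz system need not have a linearization along $K$ at all. We therefore linearize at points off $K$. Two nearby points are placed in a plane containing a strongly positive direction, and the semiflow is differentiable almost everywhere along this plane. We prove a separation estimate for the resulting two-dimensional tangent dynamics, and integrate it along the level curves of a positive functional. This shows that nearby points either become strongly ordered or come closer. A counting argument in the fibers then gives the structure of $K$ together with the flow extension.

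Section \ref{s2} contains the definitions and the separation estimate (Proposition \ref{plane}). Section \ref{s3} contains the main theorem and its proof, followed by an application and the examples.

\section{Notations and Preliminary Results}\label{s2}

We use the standard language of topological dynamics, as in \cite[Part I]{SY98}. Let $(Y,\RR)$ be a minimal flow on a compact metric space, written $(y,t)\mapsto y\cdot t$. Two points of a compact flow are \emph{proximal} if the infimum over $t$ of the distance between their time-$t$ images is zero. The flow is \emph{distal} if no two distinct points are proximal, and \emph{almost periodic} if it is equicontinuous. An epimorphism of minimal flows is an \emph{$N$-1 extension} if every fiber has $N$ points. It is an \emph{almost 1-1 extension} if the fibers over a residual set are singletons. By \cite{V65}, a minimal flow is \emph{almost automorphic} precisely when it is an almost 1-1 extension of an almost periodic minimal flow.

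\begin{prop}\label{SS}
{\rm (\cite{SS77}; \cite[Part I, Theorem 2.12]{SY98}).} Let $Z\to Y$ be a homomorphism of compact distal flows, with $Y$ minimal. If one fiber has $N<\infty$ points, then all fibers do, and $Z$ is almost periodic if and only if $Y$ is.
\end{prop}

Let $(X,C)$ be a \emph{strongly ordered} Banach space. That is, $X\ne\{0\}$ and $C$ is a closed convex cone with $C\cap(-C)=\{0\}$ and $\Int C\neq\emptyset$. We write $x\le x'$ if $x'-x\in C$, $x<x'$ if in addition $x\ne x'$, and $x\ll x'$ if $x'-x\in\Int C$. Two points are \emph{ordered} if their difference lies in $\pm C$, and \emph{strongly ordered} if it lies in $\pm\Int C$. Closed balls are denoted by $B(x,r)$. We fix $e\in X$ with
\[
B(e,1)\subset C .
\]
Since $0\notin \Int C$, we have $\|e\|\ge1$.

Let $\Pi_t(x,y)=(u(x,y,t),y\cdot t)$, $t\ge0$, be a continuous skew-product semiflow on $X\times Y$. Throughout, $\Pi$ is \emph{order preserving}: $x\le x'$ implies $u(x,y,t)\le u(x',y,t)$. Let $K$ be a \emph{minimal set}, that is, a nonempty compact positively invariant set with no proper subset of the same kind. We write $p:K\to Y$ for the projection, $K_y=\{x:(x,y)\in K\}$ for the fibers, and $O(K)$ for the closed set of ordered pairs of points of $K$ in a common fiber. The set $K$ \emph{admits a flow extension} if $\Pi|_K$ extends to a continuous flow.

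We recall some elementary facts. Minimality gives $\Pi_tK=K$. Hence $u(\cdot,y,t)$ maps $K_y$ \emph{onto} $K_{y\cdot t}$, and every point has at least one backward orbit in $K$. By compactness, $K$ admits a flow extension as soon as every $\Pi_t|_K$ is injective. The limit set of a forward or backward orbit in $K$ is compact and positively invariant, so it equals $K$. Each $K_y$ is nonempty and compact, and has a maximal element by Zorn's lemma. Finally, $y\mapsto K_y$ is upper semicontinuous, so its points of continuity for the Hausdorff metric form a residual set $Y_0\subset Y$ (see \cite{F51}).

We next introduce substitutes for the derivative. Fix $\tau>0$, and put
\[
F=\Pi_\tau,\qquad f_n(x,y)=u(x,y,n\tau),\qquad f=f_1 .
\]
We call $\Pi$ \emph{Lipschitz near $K$} if there are an open set $U\supset K$ and $L\ge1$ such that
\begin{equation}\label{lip}
\|f(x,y)-f(x',y)\|\le L\|x-x'\|\qquad\text{for }(x,y),(x',y)\in U.
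\end{equation}
For $z=(x,y)\in U$, $h>0$ and $v\in X$, set
\[
\Delta(z,h)v=\frac{f(x+hv,y)-f(x,y)}{h}.
\]
Let $D(z)v$ be the set of all limits of convergent sequences $\Delta(z_k,h_k)v$ with $z_k\to z$ and $h_k\to0^+$. Such limit sets are familiar in nonsmooth analysis (cf.\ \cite{Th82}). For a bounded sequence $(v_k)$ in $X$, we use the separation measure of noncompactness
\[
\beta(v_k)=\sup\{r\ge0:\ \text{some subsequence has all mutual distances}\ge r\}.
\]
It is unchanged when a null sequence is added, it is at most $2\sup_k\|v_k\|$, and it vanishes exactly when the sequence is relatively compact.

\begin{defn}\label{def}
Let $\Pi$ be Lipschitz near $K$.

(a) $\Pi$ is \emph{infinitesimally strongly monotone on $K$} if, for every $z\in K$,
\[
D(z)v\subset\Int C\ \text{ for }v\gg0,\qquad D(z)v\subset\Int C\cup\{0\}\ \text{ for }v\ge0 .
\]

(b) $\Pi$ is \emph{infinitesimally condensing near $K$} if, after shrinking $U$, there is $\kappa\in[0,1)$ such that
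\begin{equation}\label{cond}
\beta\big(\Delta(z_k,h_k)v_k\big)\le\kappa\,\beta(v_k)
\end{equation}
whenever $z_k\to z\in U$, $h_k\to0^+$ and $(v_k)$ is bounded. This is automatic if $\dim X<\infty$.

(c) For $z\in K$, the local Lipschitz constant of $f_n$ at $z$ is
\[
\ell_n(z)=\inf_{G}\ \sup\Big\{\frac{\|f_n(x,y)-f_n(x',y)\|}{\|x-x'\|}:\ (x,y),(x',y)\in G,\ x\ne x'\Big\},
\]
where $G$ runs over the neighborhoods of $z$ in $X\times Y$. We call $K$ \emph{linearly stable} if
\[
\lambda_K:=\sup_{z\in K}\ \limsup_{n\to\infty}\frac{\ln\ell_n(z)}{n\tau}\le0 .
\]
\end{defn}

If $u_x(\cdot,\cdot,\tau)$ exists and is norm-continuous near $K$, then $D(z)v=\{u_x(z,\tau)v\}$ and $\ell_n(z)=\|u_x(z,n\tau)\|$ for $z\in K$. In that case $\lambda_K$ is the usual principal Lyapunov exponent, computed along multiples of $\tau$.

\begin{prop}\label{growth}
Let $\Pi$ be Lipschitz near $K$, and let $K$ be linearly stable. For every $\rho>1$ there is $A\ge1$ such that $\ell_j(z)\le A\rho^j$ for all $z\in K$ and $j\ge0$.
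\end{prop}

\begin{proof}
The functions $\ell_n$ are upper semicontinuous, $\ell_n\le L^n$, and $\ell_{m+n}(z)\le\ell_m(F^nz)\ell_n(z)$. The relatively open sets $\{\ell_n<\rho^n\}$, $n\ge1$, cover $K$. Hence those with $n\le n_1$ already do, for some $n_1$. An orbit segment of length $j$ thus splits into pieces of lengths $n\le n_1$ on which $\ell_n<\rho^n$, and a remainder shorter than $n_1$. Take $A=L^{n_1}$.
\end{proof}

\emph{For the rest of this section we assume \eqref{lip} and properties {\rm (a)} and {\rm (b)} of Definition \ref{def}, and we fix $\theta\in(\kappa,1)$.}

\begin{prop}\label{basic}
{\rm (i)} Let $z\in U$ and $v'\in D(z)v$. Then $\|v'\|\le L\|v\|$, and $\alpha v'\in D(z)(\alpha v)$ for all $\alpha\in\RR$. If $v\ge0$, then $v'\ge0$.

{\rm (ii)} Let $z_k\to z$ in $U$, let $(v_k)$ be bounded, and let $v_k'\in D(z_k)v_k$. Then $\beta(v_k')\le\kappa\beta(v_k)$. If $v_k\to v$ and $v_k'\to v'$, then $v'\in D(z)v$.
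\end{prop}

\begin{proof}
Homogeneity follows from the identities
\[
\Delta(z,h)(\alpha v)=\alpha\Delta(z,\alpha h)v\quad(\alpha>0),\qquad
\Delta((x,y),h)(-v)=-\Delta((x-hv,y),h)v .
\]
The rest of (i) follows from \eqref{lip} and order preservation. For (ii), choose $\tilde z_k\to z$ and $h_k\to0^+$ with $\Delta(\tilde z_k,h_k)v_k-v_k'\to0$. Then \eqref{cond} gives the first assertion. The second holds because $\|\Delta(\tilde z_k,h_k)v_k-\Delta(\tilde z_k,h_k)v\|\le L\|v_k-v\|$ for large $k$.
\end{proof}

\begin{prop}\label{unif}
{\rm (i)} There is $c_0\in(0,1]$ such that
\begin{equation}\label{push}
f(x+he,y)\ge f(x,y)+c_0he\qquad\text{if }\dist((x,y),K)<c_0\text{ and }0<h<c_0 .
\end{equation}
Consequently, a strongly ordered pair in a fiber of $K$ is strongly ordered at all times $n\tau$, and is ordered and distinct at all times $t\ge0$.

{\rm (ii)} There are $c\in(0,1]$, an integer $j_0\ge1$ and a neighborhood $V\subset U$ of $K$ with the following property. Suppose that $j\ge j_0$ and
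\[
z_i\in V,\qquad v_{i+1}\in D(z_i)v_i,\qquad \|v_i\|\le\theta^{\,i-j}\|v_j\|\qquad(0\le i<j).
\]
If $v_{j-1}\ge0$, then $B(v_j,c\|v_j\|)\subset C$.
\end{prop}

\begin{proof}
(i) If \eqref{push} fails for every $c_0$, there are $z_k\to z\in K$ and $h_k,\epsilon_k\to0^+$ with $\Delta(z_k,h_k)e-\epsilon_ke\notin C$. By \eqref{cond}, a subsequence of $\Delta(z_k,h_k)e$ converges. Its limit lies in $D(z)e\subset\Int C$, a contradiction. For the consequence, note that $x\ll x'$ implies $x+he\le x'$ for small $h>0$, and that two orbits which meet agree from then on.

(ii) Suppose that, for every $k$, the property fails with $c=1/k$, $j_0=k$ and $V=\{z\in U:\dist(z,K)<1/k\}$. The last vector of a counterexample is nonzero. After normalizing it and reversing the indices, we obtain vectors $v_i^k$ ($0\le i\le k$) and points $z_i^k$ ($0\le i<k$) with
\[
v_i^k\in D(z_i^k)v_{i+1}^k,\qquad \|v_i^k\|\le\theta^{-i},\qquad \dist(z_i^k,K)<1/k,
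\]
and with $\|v_0^k\|=1$, $v_1^k\ge0$ and $B(v_0^k,1/k)\not\subset C$.

Pass to a diagonal subsequence along which every sequence $(z_i^k)_k$ converges to a point of $K$. Let $\beta_i$ be the value of $\beta$ on $(v_i^k)_k$. Proposition \ref{basic}(ii) gives $\beta_i\le\kappa^m\beta_{i+m}\le2\theta^{-i}(\kappa/\theta)^m$ for all $m$, so $\beta_i=0$. Along a further subsequence, $v_1^k\to v\ge0$ and $v_0^k\to v'$. Here $\|v'\|=1$ and $v'\in D(z)v$ for some $z\in K$. Hence $v'\in\Int C$, which contradicts $B(v_0^k,1/k)\not\subset C$.
\end{proof}

The last result of this section takes the place of exponential separation. It combines a contraction argument in the spirit of Birkhoff \cite{Bi57} with a selection of good times in the spirit of Pliss \cite{Pl72}.

\begin{prop}\label{plane}
{\rm (Separation along planes).} There are $M>0$ and $\gamma\in(0,1)$ with the following property. Let $n\ge1$ and $z_0,\dots,z_{n-1}\in V$. Let $v_j(s)=w_j+se_j$, $0\le j\le n$, be affine maps $\RR\to X$ such that $\|w_0\|\le1$, $e_0=e$ and
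\[
v_{j+1}(s)\in D(z_j)v_j(s)\qquad(s\in\RR,\ 0\le j<n).
\]
Then there is an interval $[a,b]$ such that $v_n(a)\le0\le v_n(b)$ and
\begin{equation}\label{sep}
\max_{s\in[a,b]}\|v_n(s)\|\le M\gamma^n\max_{0\le j\le n}\|e_j\| .
\end{equation}
\end{prop}

\begin{proof}
We construct nested intervals $I_j=[a_j,b_j]$ such that
\begin{equation}\label{ends}
v_{j-1}(a_j)\le0\le v_{j-1}(b_j)\qquad(j\ge1).
\end{equation}
By Proposition \ref{basic}(i), this implies $v_j(a_j)\le0\le v_j(b_j)$. Start with $I_0=I_1=[-1,1]$, which is admissible because $B(e,1)\subset C$. Once $I_j$ is defined, put
\[
r_j=\max_{s\in I_j}\|v_j(s)\|,\qquad R_j=\max_{0\le i\le j}\theta^{-i}r_i .
\]
Call $j\in\{1,\dots,n\}$ a \emph{cutting time} if $j\ge j_0$ and $R_j>R_{j-1}$. If $j$ is not a cutting time, set $I_{j+1}=I_j$.

Let $j$ be a cutting time. Then $r_j>0$, and $r_i\le\theta^{\,i-j}r_j$ for $i<j$. By convexity, $r_j$ is attained at an endpoint of $I_j$. Suppose it is $b_j$; the other case is symmetric, by Proposition \ref{basic}(i). Since $b_j\in I_i$ for all $i\le j$, Proposition \ref{unif}(ii) applies to the vectors $v_i(b_j)$ and gives $B(v_j(b_j),cr_j)\subset C$. The vector $v_j(a_j)\le0$ is not in $\Int C$. Therefore
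\begin{equation}\label{cut}
cr_j\le\|v_j(b_j)-v_j(a_j)\|=|I_j|\,\|e_j\|\le2r_j .
\end{equation}
Set $a_{j+1}=a_j$ and $b_{j+1}=b_j-\frac c2|I_j|$. By \eqref{cut}, $v_j(b_{j+1})\in B(v_j(b_j),cr_j)\subset C$. So \eqref{ends} holds for $j+1$, and $|I_{j+1}|=(1-\frac c2)|I_j|$.

We take $[a,b]=I_n$ and estimate $r_n$. Put $\Lambda=L/\theta>1$, and choose $\eta>0$ with $\theta\Lambda^\eta<1$. Let $m$ be the number of cutting times. Since $r_j\le Lr_{j-1}$, we always have $R_j\le\Lambda R_{j-1}$. If $m\le\eta n$, it follows that
\[
r_n\le\theta^nR_n\le\theta^n\Lambda^{j_0+m}r_0\le2\Lambda^{j_0}(\theta\Lambda^\eta)^n\|e_0\| .
\]
If $m>\eta n$, let $j$ be the last cutting time. Then $R_n=\theta^{-j}r_j$, so $r_n\le r_j$. Also $|I_j|=2(1-\frac c2)^{m-1}$, and \eqref{cut} gives
\[
r_n\le c^{-1}|I_j|\,\|e_j\|\le4c^{-1}\Big(1-\frac c2\Big)^{\eta n}\|e_j\| .
\]
This proves \eqref{sep} with $\gamma=\max\{\theta\Lambda^\eta,(1-\frac c2)^\eta\}$ and $M=\max\{2\Lambda^{j_0},4/c\}$.
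\end{proof}

\section{Main Results and Proofs}\label{s3}

We work under the following hypotheses, with one fixed $\tau>0$.
\vskip 2mm

\noindent\textbf{(H1)} $(Y,\RR)$ is a minimal flow, and $\Pi$ is an order preserving skew-product semiflow on $X\times Y$, where $(X,C)$ is strongly ordered.
\vskip 1mm

\noindent\textbf{(H2)} $K\subset X\times Y$ is a minimal set, and $\Pi$ is Lipschitz near $K$.
\vskip 1mm

\noindent\textbf{(H3)} $\Pi$ is infinitesimally strongly monotone on $K$.

\begin{thm}\label{main}
In addition to {\rm (H1)--(H3)}, suppose that

{\rm (i)} $\Pi$ is infinitesimally condensing near $K$;

{\rm (ii)} $K$ is linearly stable.

\noindent Then there is an integer $N\ge1$ such that the following hold.

{\rm (a)} $K$ admits a flow extension.

{\rm (b)} $O(K)$ is a closed invariant equivalence relation with exactly $N$ classes in every fiber. Distinct points of one class are strongly ordered. Two points of a fiber are proximal if and only if they are ordered.

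{\rm (c)} The quotient $\tilde Y=K/O(K)$ is a minimal flow, and $p=\tilde p\circ p^*$, where $p^*:K\to\tilde Y$ is an almost 1-1 extension and $\tilde p:\tilde Y\to Y$ is an $N$-1 extension and a covering map.

{\rm (d)} If $Y$ is distal, so is $\tilde Y$. If $Y$ is almost periodic, then $K$ is almost automorphic.

{\rm (e)} $K$ and $Y$ have the same topological entropy.
\end{thm}

For differentiable systems the theorem takes the following form. Recall that the \emph{essential norm} of an operator is its distance to the compact operators.

\begin{cor}\label{C1}
Assume {\rm (H1)}. Let $K$ be a minimal set near which $u_x(\cdot,\cdot,\tau)$ exists and is norm-continuous. Suppose that, for every $z\in K$, the operator $u_x(z,\tau)$ maps $\Int C$ into $\Int C$, maps $C$ into $\Int C\cup\{0\}$, and has essential norm less than one. If $K$ is linearly stable, then {\rm (a)--(e)} hold.
\end{cor}

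\begin{rmk}
A strongly positive compact operator has the three properties in Corollary \ref{C1}. So the corollary contains \cite[Theorem 3.1]{WY}, and part (a) answers the question in the closing remark of \cite{WY}.
\end{rmk}

In the next three propositions, the assumptions of Theorem \ref{main} are in force. The first is the analytic core of the proof. For smooth systems with compact derivatives, alternatives of this kind appear in \cite{PT92,T94}, \cite[Part II, Lemma 4.6]{SY98} and \cite[Proposition 3.3]{WY}.

\begin{prop}\label{contract}
There are an integer $n\ge1$ and $\delta>0$ with the following property. If $(x,y)\in K$, $\|x'-x\|<\delta$, and $f_n(x,y)$, $f_n(x',y)$ are not strongly ordered, then
\[
\|f_n(x',y)-f_n(x,y)\|\le\tfrac12\|x'-x\| .
\]
\end{prop}

\begin{proof}
Choose $\rho>1$ with $\gamma\rho<1$, take $A$ from Proposition \ref{growth}, and fix $n$ such that
\begin{equation}\label{n}
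2AM\|e\|(\gamma\rho)^n\le\tfrac12 .
\end{equation}
By compactness of $K$, there is $r\in(0,c_0/2)$ such that, for all $(x,y)\in K$ and $0\le j\le n$:
\begin{itemize}
\item $F^j(B(x,r)\times\{y\})$ lies in $V$ and in the open $c_0$-neighborhood of $K$;
\item $f_j(\cdot,y)$ has Lipschitz constant at most $2A\rho^j$ on $B(x,r)$.
\end{itemize}
Iterating \eqref{push} and using order preservation, we get
\begin{equation}\label{pushn}
f_n(x_1+he,y)\ge f_n(x_1,y)+c_0^nhe\qquad\text{if }h>0\text{ and }x_1,\,x_1+he\in B(x,r).
\end{equation}

Put $\delta=r/(1+2\|e\|)$. Let $x,x',y$ be as in the statement, with $d=\|x'-x\|>0$, and let $w=(x'-x)/d$. On the rectangle $Q=[0,1]\times[-2,2]$, define the Lipschitz maps
\[
\phi_j(\sigma,s)=d^{-1}f_j\big(x+d(\sigma w+se),y\big),\qquad0\le j\le n .
\]
We must show that $q=\phi_n(1,0)-\phi_n(0,0)$ has norm at most $\frac12$.

\emph{Step 1: differentiation along the plane.} The ranges of the $\phi_j$ lie in a separable closed subspace of $X$. Choose countably many functionals $l_i\in X^*$ that separate its points. By Rademacher's theorem, there is a null set $E\subset Q$, containing $\partial Q$, outside which every $l_i\circ\phi_j$ is differentiable.

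Fix $\xi\in Q\setminus E$, and put $z_j=(d\phi_j(\xi),y\cdot j\tau)\in V$. For $\zeta\in\RR^2$, the quotients $q_j(h)=h^{-1}(\phi_j(\xi+h\zeta)-\phi_j(\xi))$ satisfy
\begin{equation}\label{chain}
q_{j+1}(h)=\Delta(z_j,dh)\,q_j(h),
\end{equation}
and $q_0$ is constant. By \eqref{cond} and induction on $j$, the sequence $(q_j(h_k))_k$ is relatively compact whenever $h_k\to0^+$. On each of its limit points, $l_i$ takes the value $\nabla(l_i\circ\phi_j)(\xi)\cdot\zeta$. Hence $q_j(h)$ converges as $h\to0^+$, and the limit is linear in $\zeta$.

Write $w_j=\partial_\sigma\phi_j(\xi)$ and $e_j=\partial_s\phi_j(\xi)$. Then $w_0=w$, $e_0=e$ and $\|e_j\|\le2A\rho^j\|e\|$. By \eqref{chain} and \eqref{lip}, $w_{j+1}+se_{j+1}\in D(z_j)(w_j+se_j)$ for all $s\in\RR$. Proposition \ref{plane} and \eqref{n} now give an interval $[a,b]$, depending on $\xi$, with
\begin{equation}\label{half}
w_n+ae_n\le0\le w_n+be_n,\qquad\|w_n+se_n\|\le\tfrac12\quad(a\le s\le b).
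\end{equation}

\emph{Step 2: level curves.} By assumption, the subspace $\RR q$ misses $\Int C$. The Hahn--Banach theorem gives $l\in X^*$ with $l(q)=0$, $l\ge0$ on $C$ and $l(e)=1$. The Lipschitz function
\[
g(\sigma,s)=l\big(\phi_n(\sigma,s)-\phi_n(0,0)\big)
\]
vanishes at $(0,0)$ and at $(1,0)$. Since $\sigma w-e\le0\le\sigma w+e$, we have $g(\sigma,-1)\le0\le g(\sigma,1)$. By \eqref{pushn},
\begin{equation}\label{slope}
g(\sigma,s')-g(\sigma,s)\ge c_0^n(s'-s)\qquad(s'\ge s).
\end{equation}
So for $|\alpha|<c_0^n$ and $\sigma\in[0,1]$, the equation $g(\sigma,s)=\alpha$ has a unique solution $s=H(\sigma,\alpha)\in(-2,2)$. The function $H$ is Lipschitz by \eqref{slope}, and $H(0,0)=H(1,0)=0$.

\emph{Step 3: integration.} The Lipschitz map $(\sigma,s)\mapsto(\sigma,g(\sigma,s))$ takes $E$ to a null set. By Fubini's theorem, almost every $\alpha$ has the property that $(\sigma,H(\sigma,\alpha))\notin E$ for almost every $\sigma$. Fix such an $\alpha$, and consider the Lipschitz curve $\Gamma(\sigma)=\phi_n(\sigma,H(\sigma,\alpha))$. For almost every $\sigma$, the derivative $s^*=\partial_\sigma H(\sigma,\alpha)$ exists and Step 1 applies at $\xi=(\sigma,H(\sigma,\alpha))$. Since $\phi_n$ is Lipschitz, $\Gamma'(\sigma)$ then exists and equals $w_n+s^*e_n$.

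The function $l\circ\Gamma$ is constant, so $l(w_n+s^*e_n)=0$. Moreover $l(e_n)>0$ by \eqref{slope}. The first part of \eqref{half} therefore forces $s^*\in[a,b]$, and the second gives $\|\Gamma'(\sigma)\|\le\frac12$. Composing $\Gamma$ with functionals of norm one and integrating, we obtain
\[
\|\phi_n(1,H(1,\alpha))-\phi_n(0,H(0,\alpha))\|\le\tfrac12 .
\]
Letting $\alpha\to0$ through admissible values gives $\|q\|\le\frac12$.
\end{proof}

\begin{prop}\label{back}
There is $\delta_*>0$ with the following property. Let $x,x'\in K_y$ be distinct and not strongly ordered. Then any backward orbits $(x(t),y\cdot t)$ and $(x'(t),y\cdot t)$ of these points in $K$ satisfy $\|x(t)-x'(t)\|\ge\delta_*$ for all sufficiently negative $t$.
\end{prop}

\begin{proof}
Take $n$ and $\delta$ from Proposition \ref{contract}. Put $T=n\tau$ and $d_k=\|x(-kT)-x'(-kT)\|$. By Proposition \ref{unif}(i), the pair is not strongly ordered at any time $-kT$. If $d_k<\delta$, then $k$ applications of Proposition \ref{contract} give $d_0\le2^{-k}\delta$. Since $d_0>0$, we have $d_k\ge\delta$ for all large $k$. It now suffices to choose $\delta_*$, by uniform continuity, so that points of a fiber of $K$ at distance less than $\delta_*$ stay at distance less than $\delta$ during $[0,T]$.
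\end{proof}

\begin{prop}\label{count}
Let $N$ be the supremum of the cardinalities of the finite subsets of fibers of $K$ that contain no strongly ordered pair. Then $N<\infty$. For every $y_0\in Y_0$, the fiber $K_{y_0}$ consists of exactly $N$ points, no two of which are ordered.
\end{prop}

\begin{proof}
Fix $y_0\in Y_0$ and a maximal element $x^*$ of $K_{y_0}$.

We first show that $K_{y_0}$ contains no strongly ordered pair (cf.\ \cite[Part II, Theorem 3.2]{SY98}). Suppose $x_1\ll x_2$ in $K_{y_0}$. By continuity of the fibers at $y_0$, for every $(x,y)\in K$ near $(x_1,y_0)$ there is $x'\in K_y$ with $x\ll x'$. A backward orbit of $(x^*,y_0)$ passes through such a point $(x,y)$. Following $x'$ forward and using Proposition \ref{unif}(i), we find a point of $K_{y_0}$ larger than $x^*$. This is impossible.

Next, let $x_1,\dots,x_m\in K_y$ be distinct, with no two strongly ordered. Choose backward orbits $x_i(t)$, and times $t_k\to-\infty$ such that $y\cdot t_k\to y_0$ and $x_i(t_k)\to\bar x_i\in K_{y_0}$ for each $i$. Proposition \ref{back}, applied at the times $t_k+t$, gives
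\begin{equation}\label{apart}
\|u(\bar x_i,y_0,t)-u(\bar x_j,y_0,t)\|\ge\delta_*\qquad(i\ne j,\ t\ge0).
\end{equation}
Taking $t=0$, we see that compactness of $K_{y_0}$ bounds $m$. So $N<\infty$, and we may take $m=N$. By the preceding paragraph, $K_{y_0}$ has at most $N$ points. Hence $K_{y_0}=\{\bar x_1,\dots,\bar x_N\}$.

Finally, suppose $\bar x_i<\bar x_j$. Choose $s_k\to\infty$ with $\Pi_{s_k}(\bar x_i,y_0)\to(x^*,y_0)$. Every limit point of $u(\bar x_j,y_0,s_k)$ lies in $K_{y_0}$ and is $\ge x^*$, so it equals $x^*$. This contradicts \eqref{apart}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $y_0\in Y_0$. By Proposition \ref{count}, there are closed balls $B_1,\dots,B_N$, centered at the points of $K_{y_0}$, such that points of different balls are never ordered. Choose an open neighborhood $W$ of $y_0$ such that, for $y\in W$, the fiber $K_y$ lies in $\bigcup_i\Int B_i$ and meets every $B_i$.

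For $y\in W$, any two distinct points of $K_y\cap B_i$ are strongly ordered. Otherwise, adding one point of $K_y$ from each other ball would give $N+1$ points with no strongly ordered pair. Thus every fiber over $W$ is the union of $N$ nonempty, mutually unordered chains (totally ordered sets).

\emph{Proof of {\rm (a)}.} Let $y\in Y$. Choose $s,t>0$ with $y\cdot(-s)\in W$ and $y\cdot t\in W$; here $t$ can be taken arbitrarily large. The semiflow gives order preserving surjections
\begin{equation}\label{three}
K_{y\cdot(-s)}\longrightarrow K_y\longrightarrow K_{y\cdot t}.
\end{equation}
Their composition sends each of the $N$ chains on the left into one of the $N$ chains on the right. As it is onto, different chains go into different chains. It is injective on each chain, by Proposition \ref{unif}(i). So the composition is injective, and both maps in \eqref{three} are bijections. Since $y$ is arbitrary and $t$ is arbitrarily large, every $\Pi_t|_K$ is injective.

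\emph{Proof of {\rm (b)} and {\rm (c)}.} The images in $K_y$ of the $N$ chains on the left of \eqref{three} are chains covering $K_y$. They are mutually unordered, because their images in $K_{y\cdot t}$ are. Hence $O(K)$ is an equivalence relation with $N$ classes in every fiber. As above, the definition of $N$ shows that distinct points of a class are strongly ordered, and surjectivity shows that every $\Pi_t$ maps classes onto classes. Thus the closed relation $O(K)$ is invariant under the flow. It follows that $\tilde Y$ is a compact metrizable minimal flow and that $\tilde p$ is $N$-1.

The sets $K\cap(B_i\times W)$ are open in $K$, disjoint, and unions of classes. Their images therefore partition $\tilde p^{-1}(W)$ into open sets, each of which $\tilde p$ maps bijectively onto $W$. The inverses are continuous: if $y_k\to y$ in $W$ and $x_k\in K_{y_k}\cap B_i$, then all limit points of $(x_k)$ lie in $K_y\cap B_i$. The translates of $W$ cover $Y$, so $\tilde p$ is a covering map. By Proposition \ref{count}, the fibers of $p^*$ over the residual set $\tilde p^{-1}(Y_0)$ are singletons.

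Since $\tilde p$ is locally injective and $\tilde Y$ is compact, distinct points in a fiber of $\tilde p$ are uniformly far apart. Hence they are not proximal, and neither are two unordered points in a fiber of $K$. Conversely, follow an ordered pair in $K_y$ along times $t_k\to\infty$ with $y\cdot t_k\to y_0$. Any limit is an ordered pair in $K_{y_0}$, so its two points coincide. The pair is therefore proximal.

\emph{Proof of {\rm (d)}.} If $Y$ is distal, proximal points of $\tilde Y$ lie in one fiber of $\tilde p$, and so they are equal. If $Y$ is almost periodic, then so is $\tilde Y$, by Proposition \ref{SS}. Then $K$ is almost automorphic by (c).

\emph{Proof of {\rm (e)}.} Fix $\epsilon>0$ and a functional $l\in X^*$ that is positive on $\Int C$. By (b) and compactness, there is $\eta>0$ such that $l(x'-x)\ge\eta$ whenever $x\le x'$ lie in a fiber of $K$ and $\|x'-x\|\ge\epsilon$. Let $x_1<\dots<x_m$ in $K_y$ be $(k,\epsilon)$-separated for $\Pi_1$. The sum $\sum_{j=0}^{k-1}l(u(x_i,y,j))$ increases by at least $\eta$ when $i$ increases by one. Hence $m\le1+k\|l\|\operatorname{diam}(K)/\eta$. A fiber consists of $N$ chains, so its entropy $h(\Pi_1,p^{-1}(y))$ is zero. Since $Y$ is a factor of $K$, Bowen's inequality \cite[Theorem 17]{Bow71} gives
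\[
h_{\rm top}(Y)\le h_{\rm top}(K)\le h_{\rm top}(Y)+\sup_{y\in Y}h(\Pi_1,p^{-1}(y))=h_{\rm top}(Y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The maps $f$ and $f_x$ are bounded near the compact set $K$, so \eqref{lip} holds on a small neighborhood $U$. We may assume that the essential norm of $f_x$ is less than some $\kappa<1$ throughout $U$. For sequences as in \eqref{cond}, continuity of $f_x$ gives
\[
\Delta(z_k,h_k)v_k=f_x(z)v_k+o(1).
\]
This yields (H3). Now write $f_x(z)=S_1+S_2$, with $S_1$ compact and $\|S_2\|\le\kappa$. Given a subsequence of $(f_x(z)v_k)$ with mutual distances at least $r$, pass to a further one along which $S_1v_k$ converges. Then $\kappa\|v_k-v_m\|\ge r-o(1)$ as $k,m\to\infty$ with $k\ne m$. This proves \eqref{cond}, and Theorem \ref{main} applies.
\end{proof}

We close with an application and with three examples that mark the limits of the theorem.

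\begin{rmk}[Equations with Lipschitz nonlinearity]
Consider
\[
\dot x=\mathcal Ax+G(y\cdot t,x),
\]
where $\mathcal A$ generates a $C_0$-semigroup that is compact and strongly positive for $t>0$. Let $G$ be continuous and uniformly Lipschitz in $x$, and let $G(y,\cdot)+\mu I$ be order preserving for some constant $\mu$. The mild solutions define an order preserving skew-product semiflow satisfying \eqref{lip}. By variation of constants,
\[
\Delta(z,h)v=e^{\tau(\mathcal A-\mu)}v+\int_0^\tau e^{(\tau-t)(\mathcal A-\mu)}b(t)\,dt,
\]
where $\|b(t)\|\le{\rm const}\cdot\|v\|$, and $b(t)\ge0$ if $v\ge0$. For $v>0$ this gives $D(z)v\subset e^{\tau(\mathcal A-\mu)}v+C\subset\Int C$. Splitting the integral at $\tau-\epsilon$ shows that these quotients form a relatively compact set when $v$ is bounded. So \eqref{cond} holds with $\kappa=0$, and Theorem \ref{main} applies to every linearly stable minimal set.

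This covers the equation $\partial_tu=\nabla^2u+g(y\cdot t,\xi,u)$ with Neumann boundary conditions on a smooth bounded domain $\Omega$, in $X=C(\overline\Omega)$, when $g$ is merely continuous and uniformly Lipschitz in $u$.
\end{rmk}

\begin{rmk}[Positivity and the sign of $\lambda_K$]\label{ex1}
Let $X=\RR\times\mathbb C$ and $C=\{(s,w):s\ge|w|\}$. Let $Y$ be the hull of a real almost periodic function $b$ with mean zero and unbounded primitive. For $\epsilon\ge0$ and $y\in Y$, consider
\[
\dot s=\epsilon s+s-\arctan s,\qquad\dot w=i\,y(t)\,w .
\]
For two solutions with $s_1>s_2$, the difference $s_1-s_2$ increases strictly while $|w_1-w_2|$ is constant. So distinct ordered points are strongly ordered at all positive times.

Let $K$ be a minimal subset of $\{s=0,\ |w|=1\}\times Y$. It is distal, and $\lambda_K=\epsilon$. If $K$ were almost automorphic, it would be almost periodic by Proposition \ref{SS}. Then $\exp(i\int_0^tb)$ would be almost periodic. By Bohr's theorem (see \cite{JT45}), its argument $\int_0^tb$ would be the sum of a linear function and a bounded one, contrary to the choice of $b$.

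For $\epsilon>0$, all assumptions of Theorem \ref{main} hold except (ii). Thus the bound $\lambda_K\le0$ cannot be replaced by any universal positive bound. For $\epsilon=0$, all hold except (H3). Thus (H3) cannot be replaced by strong order preservation, even for equations in $\RR^3$ that are analytic in $x$.
\end{rmk}

\begin{rmk}[Assumption (i) cannot be dropped]
\emph{There is a strongly positive linear $C_0$-semigroup $(T_t)$, on a strongly ordered Banach space with a normal cone, such that $\|T_t\|\le(1+t)^2$ and every minimal semiflow on a compact metric space is conjugate to a minimal set of $(T_t)$.}

To see this, put $\omega(r)=(1+r)^2$, so that $\omega(t+r)\le\omega(t)\omega(r)$. Let
\[
X=L^1(\RR^+,\omega\,dr)\times L^1(\RR^+,\omega^{-1}dr;\ell^2),
\]
with the sum norm. Define $T_t(a,w)=(S_ta,U_tw)$, where $S_t$ is the right shift, padded with zero, and $U_t$ is the left shift. Then $\|T_t\|\le\omega(t)$. For $t\ge0$, set
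\[
\Phi_t(a,w)=\int_0^\infty\omega(t+r)\big(3a(r)-(1+e^{-r})|a(r)|\big)\,dr-\|U_tw\| .
\]
This function is concave and positively homogeneous, with Lipschitz constant at most $5\omega(t)$. Let $C$ be the set where $\Phi_t\ge0$ for all $t\ge0$. It is a closed convex cone containing $(a,0)$ for every $a\ge0$. On $C$ we have $\|(a,w)\|\le3\int\omega a$. Hence $C\cap(-C)=\{0\}$, the cone is normal, and $a\ne0$ for every nonzero $(a,w)\in C$. For such a point and $s>0$,
\begin{align*}
\Phi_t(T_s(a,w))&=\Phi_{t+s}(a,w)+(1-e^{-s})\int_0^\infty\omega(t+s+r)e^{-r}|a(r)|\,dr\\
&\ge\eta\,\omega(t),\qquad\text{where }\ \eta=(1-e^{-s})\int_0^\infty e^{-r}|a(r)|\,dr>0 .
\end{align*}
So $B(T_s(a,w),\eta/5)\subset C$. Thus $\Int C\ne\emptyset$ and $T_s$ is strongly positive.

Now let $(Z,\psi_t)$ be a compact metric minimal semiflow, and let $\iota:Z\to\ell^2$ be a topological embedding. The Bebutov-type map $\zeta\mapsto(0,\,r\mapsto\iota(\psi_r\zeta))$ is injective and equivariant, and it is continuous by dominated convergence. Its image is the required minimal set.

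With $Y$ a single point, this set satisfies (H1)--(H3) and (ii). It need not be almost automorphic, and it need not admit a flow extension (take the suspension of a one-sided Sturmian shift). Even the value $\kappa=1$ cannot be allowed in \eqref{cond}. Indeed, take $\omega\equiv1$, and replace the second factor of $X$ by $\mathbb C$ with the equation $\dot w=iy(t)w$ of Remark \ref{ex1}. The same computation gives a cocycle of strongly positive isometries with a minimal set that is not almost automorphic.
\end{rmk}

\begin{rmk}[The meaning of linear stability]
The constants $\ell_n(z)$ compare two arbitrary points near $z$. For Lipschitz systems it is not enough to compare nearby points with $z$ itself. \emph{There is a time-periodic Lipschitz equation in $\RR^3$ with a minimal set $K$ that satisfies {\rm (H1)--(H3)} and {\rm (i)}, has infinite fibers, and obeys
\begin{equation}\label{onept}
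|u(x',y,t)-u(x,y,t)|\le{\rm const}\cdot|x'-x|\qquad(t\ge0)
\end{equation}
for all $(x,y)\in K$ and all $x'$ near $x$.}

We use nested rotating balls, in the manner of Bowen and Franks \cite{BF76}. Let $X$ and $C$ be as in Remark \ref{ex1}, with the Euclidean norm, and let $P(s,w)=(s,0)$. Take a smooth function $\chi$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$, and fix $T\ge8\pi\|\chi'\|_\infty$. If $q>0$ is small, there is a smooth function $\psi$ with values in $[0,2]$ and support in $(2q,\frac14)$, such that $r|\psi'(r)|\le\frac18$ and $\psi(r_0)=2$ for some $r_0$. For $k\in\mathbb Z$, put
\[
c_{m,k}(t)=\Big(0,\ \sum_{j=1}^mq^je^{2\pi i(k+t/T)/2^j}\Big),\qquad r_{m,k}=q^{-m}|x-c_{m,k}(t)|,
\]
with $c_{0,k}=0$. Consider the $T$-periodic equation
\[
\dot x=Px+\sum_{m\ge1}\ \sum_{k=0}^{2^m-1}\Big[\chi(r_{m,k})(\dot c_{m,k}-\dot c_{m-1,k})-\psi(r_{m,k})(x-c_{m,k})\Big].
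\]
The balls $\{r_{m,k}\le\frac12\}$ of one level $m$ are disjoint. Each contains two balls of the next level, and these lie in $\{r_{m,k}<2q\}$. So the series converges uniformly, and the shells $\{2q\le r_{m,k}\le\frac12\}$ are pairwise disjoint. The $x$-derivative of the $(m,k)$ term vanishes outside its shell, and differs from $-\psi(r_{m,k})I$ by at most $\frac14$ in norm.

Applying the mean value theorem to the partial sums, we find that the equation is Lipschitz. We also find that the difference $v=(s,w)$ of two solutions satisfies $|\dot v-Pv+av|\le\frac14|v|$ for some $a=a(t)\in[0,2]$. For $J=s^2-|w|^2$, this gives
\[
\dot J\ge-3|J|+\tfrac12|v|^2 .
\]
Hence $v(0)\in C$ implies $v(t)\in C$ and $J(t)\ge\eta(t)|v(0)|^2$, where $\eta(t)>0$ depends only on $t>0$. This proves order preservation and (H3), and (i) is automatic.

The functions $c_{\infty,k}=\lim_mc_{m,k}$ are distinct almost periodic solutions, and $c_{\infty,k}(t)=c_{\infty,0}(t+kT)$. They generate a minimal set $K$ with infinite fibers over $Y=\RR/T\mathbb Z$. On the sphere $r_{m,k}=r_0$ we have $\frac d{dt}(x-c_{m,k})=(P-2I)(x-c_{m,k})$. So each moving ball $\{r_{m,k}\le r_0\}$ is positively invariant. For every $m\ge1$, a point $(x,y)\in K$ satisfies $r_{m,k}\le2q$ for some $k$. Therefore $|x'-x|\le(r_0-2q)q^m$ implies that the two solutions stay within $2r_0q^m$ of each other. Choosing the largest such $m$ gives \eqref{onept}.
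\end{rmk}

\end{document}
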